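# Manipulating many-body dynamics at the optimal speed and to arbitrary accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast, and how accurately, single-spin pulses can make one spin system evolve as another. Known time-optimal sequences need a number of pulses that grows as a power of the inverse error, while known high-order sequences prolong the experiment. We show that this trade-off can be avoided. On any lattice of bounded degree, every lowest-order sequence can be refined to reach error $\varepsilon$ on $L$ spins over a time $T$, with a run time longer by only a factor $1+o(1)$ and with $\exp[O(\sqrt{\log(LT/\varepsilon)})]$ pulses per unit time. The interactions are always on and are not assumed to be reversible. If they can be reversed exactly, as for Ising couplings, the pulse rate falls to $\exp[O((\log\log(LT/\varepsilon))^2)]$. We also find the optimal speed at which a chain with next-nearest-neighbor exchange can imitate the integrable chain. It is $2/3$ for Heisenberg couplings and $1/\sqrt2$ for XY couplings, against $1/2$ for the best sequence of Pauli pulses. The main ingredient is a set of short loops in time that doubles the order of a sequence while barely changing its duration.

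## I. Introduction

Experiments on transport and thermalization need access to both the integrable and the chaotic regimes of a many-body system. Dinerman and Santos [1], following Ref. [2], showed that pulse sequences can carry a spin chain from one regime to the other, and also between gapless and gapped phases. Their sequences have two costs. The evolution is slowed down, by a factor of two when next-nearest-neighbor exchange is removed. Moreover, only the lowest term of the average Hamiltonian [3] is controlled.

Each cost has since been studied separately. Minimizing the run time is a convex problem [4,5], which becomes a linear program for Pauli or Clifford pulses [6]. Friese, Kum, Harrow and Kliesch [7] recently related it to cut polytopes. The optimal run time is retained by formulas of first and second order, but these need a number of pulses that is polynomial in $1/\varepsilon$. As Ref. [7] points out, higher orders inflate the run time, since product formulas beyond second order contain negative times [8,9].

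Kim and Marvian [10] obtained pulse sequences of any order from Suzuki's formulas. They realize the negative times with a number of pulses that is exponential in the number of spins. Variants of Suzuki's recursion with many steps make the negative times short [11], but their cost remains exponential in the order. Murota, Dai and Koczor [12] found product formulas with only polylogarithmically many factors. Their formulas assume exact backward evolution, and they traverse the whole time interval $2q-1$ times, with $q$ logarithmic in the inverse error.

Here we address both costs together. We show

(i) that any lowest-order sequence, in particular a time-optimal one, can be made arbitrarily accurate with an asymptotically unchanged run time and a subpolynomial pulse rate (Theorem 1 and Table I);

(ii) what the optimal speed is for removing or weakening the frustration of Heisenberg and XY chains, when arbitrary single-spin rotations are allowed (Theorem 2).

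**Table I.** Costs of reaching error $\varepsilon$. The run time is relative to that of the lowest-order sequence, and $\ell\simeq\log_2(LT/\varepsilon)$.

| Method | Exact reversal assumed | Run time | Pulses per unit time |
|---|---|---|---|
| Second order [7] | no | $1$ | $O(2^{\ell/2})$ |
| Suzuki, order $p$ [9] | yes | $2^{\Theta(p)}$ | $2^{O(p)+\ell/p}$ |
| Polygon formulas [12] | yes | $\Omega(\ell)$ | $\ell^{2+o(1)}$ |
| Theorem 1(a) | no | $1+1/\ell$ | $2^{O(\sqrt\ell)}$ |
| Theorem 1(b) | yes | $1+1/\ell$ | $2^{O(\log^2\ell)}$ |

Section II introduces the systems and the controls. Section III constructs the high-order sequences. Section IV determines the optimal speeds and applies the construction to them. Section V concludes, and the Appendix converts order into an error bound.

## II. Model and Controls

Our main example is the open spin-1/2 chain of Ref. [1],

$$
H_0=\sum_n\epsilon_nS_n^z+H_{\rm NN}+\alpha H_{\rm NNN},\tag{1}
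$$

$$
H_{\rm NN}=J\sum_n\mathbf S_n^{T}D\,\mathbf S_{n+1},\qquad H_{\rm NNN}=J\sum_n\mathbf S_n^{T}D\,\mathbf S_{n+2},\qquad D={\rm diag}(1,1,\Delta).
$$

The nearest-neighbor (NN) part is integrable. Disorder in the $\epsilon_n$, or the next-nearest-neighbor (NNN) part, may make the chain chaotic.

Section III applies more generally. There, $H_0$ is any sum of traceless one-spin and two-spin terms on $L$ spins-1/2, with the two-spin terms on the edges of a graph of maximum degree $z$. The norms of the terms acting on any one spin add up to at most $g$. The chain (1) has $z\le4$.

As in Ref. [1], a pulse is an instantaneous product of single-spin rotations, which may differ from site to site. Between pulses the system evolves under $H_0$.

We call $H_0$ *exactly reversible with overhead* $\Gamma$ if, for all $t>0$, a fixed sequence with at most $\Gamma$ free intervals, proportional to $t$ and of total duration at most $\Gamma t$, produces $e^{+itH_0}$. Two standard examples follow.

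(i) Ising couplings with fields along $z$ have $\Gamma\le2z+1$. One colors the graph with $z+1$ colors and flips different colors according to different nonconstant rows of a Hadamard matrix [13]. All intervals commute and their product is the identity, so omitting the unpulsed interval reverses it.

(ii) XY couplings on a bipartite graph, with fields along $z$, have $\Gamma=1$. One conjugates by $\sigma^x$ on one sublattice and by $\sigma^y$ on the other.

No such property is assumed for the chain (1).

## III. Design of High-Order Sequences

### A. Schedules and speed

In the toggling frame, a pulse sequence is a *schedule*

$$
F(t)=e^{-itc_nH_n}\cdots e^{-itc_1H_1},\qquad H_j=W_j^\dagger H_0W_j .\tag{2}
$$

Each frame $W_j$ is a product of single-spin unitaries, and $c_j\ge0$. Neither depends on $t$. The schedule has $\#F=n$ intervals, needs at most $n+1$ pulses, and lasts for a time $|F|\,t$, where $|F|=\sum_jc_j$.

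A schedule $F_0$ with $|F_0|=1$ simulates a wanted Hamiltonian $H_w$ at *speed* $s>0$ if

$$
\bar H:=\sum_jc_jH_j=sH_w .\tag{3}
$$

Let $s_*$ be the largest possible speed. Comparing terms of first order in $t$ shows that every schedule equal to $e^{-itH_w}+O(t^2)$ has $|F|\ge1/s_*$. The optimal run time for simulating a time $T$ is therefore $T/s_*$. This is the notion of time optimality used in Refs. [4–7].

**Theorem 1.** *Let a schedule with $n_0$ intervals simulate $H_w$ at speed $s$. Let $0<\delta\le1$, $gT/s\ge1$ and $\ell:=\log_2[LgT/(s\varepsilon)]\ge16$. There is a pulse sequence of duration at most $(1+\delta)T/s$ whose propagator is within $\varepsilon$ of $e^{-iTH_w}$ in operator norm. Its number of pulses is at most*

*(a)* $\ n_0\,(gT/s)\,2^{C_z\sqrt\ell}\,\delta^{-\frac32\log_2\ell}$ *in general, with $C_z$ depending only on $z$;*

*(b)* $\ n_0\,(gT/s)\,(\Gamma\ell/\delta)^{C\log\ell}$ *if $H_0$ is exactly reversible with overhead $\Gamma$, with $C$ an absolute constant.*

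The choice $\delta=1/\ell$ gives the last two rows of Table I. The rest of this section proves the theorem.

### B. Doubling the order with short loops

Suppose that a schedule has an error of degree $d$ in $t$. Repeating it $N$ times with step $t/N$ reduces the error by a factor $N^{d-1}$. What remains is so small that it can be cancelled, through degree $2d-1$, by loops that go a short way forward in time and come back.

Composing one formula with itself at several step sizes is the idea behind Refs. [9,11,12]. The new point is to confine all backward motion to an arbitrarily short stretch, using only $O(d^2)$ additional factors. The loop durations come from the following moment problem, which we solve with Newton's identities.

**Lemma 1.** *Let $m\ge1$, $u_i=i/m$ and $v_j=(j-\frac12)/m$ for $1\le i,j\le m$. Let $\mu_{lk}$ be real numbers with $|\mu_{lk}|\le2^{-9m}$, for $0\le l\le m-1$ and $1\le k\le m$. There are $v_{ij}\in(0,1)$ such that, for all these $l$ and $k$,*

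$$
\sum_{i,j}u_i^l\,(v_{ij}^k-v_j^k)=\mu_{lk}.\tag{4}
$$

*Proof.* Let $\sum_l\lambda_{il}u^l$ be the Lagrange basis polynomial of the node $u_i$. Its coefficients satisfy

$$
\sum_l|\lambda_{il}|\le\frac{(2m)^{m-1}}{(i-1)!\,(m-i)!}\le\frac{(4m)^{m-1}}{(m-1)!}\le(4e)^m .
$$

The numbers $\nu_{ik}=\sum_l\lambda_{il}\mu_{lk}$ thus obey $\sum_iu_i^l\nu_{ik}=\mu_{lk}$ and $|\nu_{ik}|\le\nu:=(e/128)^m$. It remains to solve $\sum_j(v_{ij}^k-v_j^k)=\nu_{ik}$ for each fixed $i$.

Put $A(w)=\prod_j(1-v_jw)$, and let $A_i(w)$ be the Taylor polynomial of degree $m$ of

$$
A(w)\exp\Big(-\sum_{k=1}^m\nu_{ik}w^k/k\Big).
$$

Let $v_{i1},\dots,v_{im}$ be the roots of the monic polynomial $y^mA_i(1/y)$. Then $A_i(w)=\prod_j(1-v_{ij}w)$, and comparing logarithms through order $w^m$ gives the required power sums.

We must check that these roots lie in $(0,1)$. The absolute values of the coefficients of $A_i-A$ add up to at most

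$$
2^m(e^{m\nu}-1)\le4^m\nu<(4e)^{-m}.
$$

At the points $y=n/m$, $n=0,\dots,m$, the polynomial $y^mA(1/y)=\prod_j(y-v_j)$ alternates in sign. Its modulus there is at least

$$
(2m)^{-m}\,n!\,(m-n)!\ge(4m)^{-m}\,m!\ge(4e)^{-m}.
$$

Hence $y^mA_i(1/y)$ also alternates in sign at these points, and has $m$ roots in $(0,1)$. ∎

**Lemma 2.** *Let $F(t)=e^{-it\bar H}+O(t^d)$ be analytic in $t$, with $d\ge2$. Let $0<r\le1$ and $N=\lceil(2^{10}/r)^3\rceil$. There are fewer than $24d^2$ numbers $\gamma_a>0$, with $\sum_a\gamma_a\le32d^2r$, and signs $\eta_a=\pm1$, such that*

$$
F(t/N)^N\prod_aF(\gamma_at)^{\eta_a}=e^{-it\bar H}+O(t^{2d}).\tag{5}
$$

*The $\gamma_a$ and $\eta_a$ depend only on $d$ and $r$.*

*Proof.* Set $m=2d-1$, and write $\equiv$ for equality up to $O(t^{2d})$. Define $E(t)=O(t^d)$ by $F(t)=e^{-it\bar H}[1+E(t)]$. A step of size $\gamma$ starting at position $x$ satisfies

$$
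F(\gamma t)\,e^{-ixt\bar H}\equiv e^{-i(x+\gamma)t\bar H}\,[1+\psi(x,\gamma)],
$$

where $\psi$ is the Taylor polynomial of degree $m$ in $t$ of $e^{ixt\bar H}E(\gamma t)e^{-ixt\bar H}$. It has the form

$$
\psi(x,\gamma)=\sum_{k\ge d,\ l+k\le m}\psi_{lk}\,x^l\gamma^k ,
$$

with operator coefficients $\psi_{lk}\propto t^{l+k}$. We set all other $\psi_{lk}$ to zero.

Any product of two $\psi$'s is $O(t^{2d})$, so the errors of successive steps simply add. In particular,

$$
F(t/N)^N\equiv e^{-it\bar H}\Big[1+\sum_{l,k}\beta_{lk}\psi_{lk}\Big],\qquad \beta_{lk}=N^{-k}\sum_{j=0}^{N-1}(j/N)^l ,\tag{6}
$$

and $0\le\beta_{lk}\le N^{1-d}$ for $k\ge d$.

For $u,v>0$, consider the loop

$$
C(u,v)=F\big((u+v)t\big)^{-1}F(vt)\,F(ut).
$$

The same addition rule gives $C(u,v)^{\pm1}\equiv1\pm\varphi(u,v)$, where

$$
\varphi(u,v)=\psi(u,v)+\psi(0,u)-\psi(0,u+v)=\sum_{k\ge1,\ l+k\le m}\varphi_{lk}\,u^lv^k .
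$$

The coefficients are $\varphi_{lk}=\psi_{lk}-\binom{l+k}{k}\psi_{0,l+k}$. Since $d\ge2$, the case $k=1$ reads $\varphi_{n-1,1}=-n\psi_{0n}$. We can therefore invert the relation:

$$
\psi_{lk}=\varphi_{lk}-\frac1{l+k}\binom{l+k}{k}\varphi_{l+k-1,1}.
$$

The error in Eq. (6) becomes $\sum\beta_{lk}\psi_{lk}=-\sum\mu_{lk}\varphi_{lk}$, with

$$
\mu_{lk}=-\beta_{lk}\quad(k\ge d,\ l+k\le m),\qquad
\mu_{n-1,1}=\frac1n\sum_{k=d}^n\binom nk\beta_{n-k,k}\quad(d\le n\le m),
$$

and all other $\mu_{lk}$ equal to zero. Because $m\le3(d-1)$, our choice of $N$ gives $N^{d-1}\ge(2^{10}/r)^m$. Hence

$$
|\mu_{lk}|\,r^{-l-k}\le2^mN^{1-d}r^{-m}\le2^{-9m}.
$$

Apply Lemma 1 to the numbers $\mu_{lk}r^{-l-k}$. Equation (4) then yields

$$
\prod_{i,j}C(ru_i,rv_{ij})\,C(ru_i,rv_j)^{-1}\equiv1+\sum_{l,k}\mu_{lk}\varphi_{lk},
$$

which cancels the error in Eq. (6). There are $2m^2$ loops. Each has three factors, whose step sizes add up to at most $4r$. Since $m<2d$, the stated bounds follow. ∎

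### C. Reversing the evolution with forward intervals

The inverse factors in Eq. (5) are not schedules, because they contain negative times. To remove them we combine known tools: concatenated decoupling [14], the squaring of errors by refocusing [15], and decoupling groups built from linear codes [16]. The resulting cost does not depend on $L$.

**Lemma 3.** *Let $p\ge2$ be a power of two. There is a schedule $B_p(t)=e^{+itH_0}+O(t^p)$ with $\#B_p$ and $|B_p|$ at most $\Gamma_p:=(2z+2)^{5p}$.*

*Proof.* Fix $d\ge1$, and call a connected set of at most $2d$ sites a cluster. We first construct a small family of frames that averages to zero every traceless operator supported on a cluster.

Each cluster containing a given site is the set visited by a walk of $4d$ steps from that site, with pauses allowed. There are thus at most $(z+1)^{4d}$ such clusters. Let $b$ be the least integer with $2^b\ge(2z+2)^{4d}$.

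We assign two vectors $\xi_n,\zeta_n\in\mathbb F_2^b$ to each site, choosing one vector at a time. Each new vector must avoid, for every cluster containing its site, the span of the vectors already assigned in that cluster. This excludes at most $(z+1)^{4d}2^{4d-1}<2^b$ vectors, so a choice always exists. In the end, the vectors within any cluster are linearly independent.

For $w\in\mathbb F_2^b$, define

$$
W_w=\bigotimes_n(\sigma_n^x)^{w\cdot\zeta_n}(\sigma_n^z)^{w\cdot\xi_n}.
$$

Conjugation by $W_w$ multiplies the Pauli string $\bigotimes_n(\sigma^x_n)^{x_n}(\sigma^z_n)^{y_n}$ by the sign $(-1)^{w\cdot\sum_n(x_n\xi_n+y_n\zeta_n)}$. For a nonidentity string supported on a cluster, this sign sums to zero over $w$. The family has $2^b\le(2z+2)^{5d}$ members.

Now start from $Z_1(t)=e^{-itH_0}$ and define recursively

$$
Z_{2d}(t)=\prod_wW_w^\dagger Z_d(t)W_w ,
$$

using the family for $d$ and placing $w=0$ on the right. Suppose that $Z_d=1+O(t^d)$. By the Baker–Campbell–Hausdorff formula,

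$$
Z_d=1+\sum_{k=d}^{2d-1}t^k\Omega_k+O(t^{2d}),
$$

where $\Omega_k$ is a combination of nested commutators of $k$ local terms. Each such commutator is traceless and is supported on a connected set of at most $k+1\le2d$ sites. The family averages it to zero, so $Z_{2d}=1+O(t^{2d})$.

The schedule $Z_p$ has at most $(2z+2)^{5(1+2+\dots+p/2)}\le\Gamma_p$ intervals, each of duration $t$. Its rightmost factor is $e^{-itH_0}$. Deleting that factor leaves $B_p$. ∎

If $H_0$ is exactly reversible, we use its exact reversal as $B_p$ and set $\Gamma_p=\Gamma$.

### D. Assembling the sequence

*Proof of Theorem 1.* Let $p=2^{K+1}$ with $K\ge1$. The given schedule satisfies $F_0(t)=e^{-it\bar H}+O(t^2)$. For $j=1,\dots,K$, apply Lemma 2 to $F_{j-1}$ with

$$
d=2^j,\qquad r=\frac{\delta}{64Kd^2\,\Gamma_{2d}} .
$$

In the inverse factors, replace each backward interval $W^\dagger e^{+ictH_0}W$ by $W^\dagger B_{2d}(ct)W$. This changes the product by $O(t^{2d})$. The result is a schedule $F_j(t)=e^{-it\bar H}+O(t^{2d})$ with

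$$
\frac{|F_j|}{|F_{j-1}|}\le1+32d^2r\,\Gamma_{2d}=1+\frac{\delta}{2K},
$$

$$
\frac{\#F_j}{\#F_{j-1}}\le N+24d^2\,\Gamma_{2d}\le\Big(\frac{2^{17}Kd^2\,\Gamma_{2d}}{\delta}\Big)^3 .
$$

Consequently $F_K(t)=e^{-it\bar H}+O(t^p)$ and $|F_K|\le e^{\delta/2}\le1+\delta$. Using $\prod_{j=1}^K4^j=p^K$ and $\sum_{j=1}^K2^j<p$, we also obtain

$$
\#F_K\le n_0\Big(\frac{2^{17}Kp}{\delta}\Big)^{3K}\times
\begin{cases}(2z+2)^{30p}&\text{in general},\\ \Gamma^{3K}&\text{with exact reversal}.\end{cases}\tag{7}
$$

Divide the time $T/s$ into

$$
n_c=\big\lceil6\,(gT/s)\,2^{\ell/(p-1)}\big\rceil
$$

cycles of equal size $\tau$, and run $F_K(\tau)$ in each. The total duration is at most $(1+\delta)T/s$. Lemma 4 of the Appendix bounds the total error by

$$
n_c\,\frac{L(6g\tau)^p}{2p}=\frac3p\,\frac{LgT}{s}\,(6g\tau)^{p-1}\le\frac{LgT}{s}\,2^{-\ell}=\varepsilon .
$$

The number of pulses is at most $n_c\,\#F_K+1$. For (a), choose $\sqrt\ell\le p<2\sqrt\ell$, so that $K<\frac12\log_2\ell$ and $\ell/(p-1)\le\frac43\sqrt\ell$. For (b), choose $\ell\le p<2\ell$, so that $\ell/(p-1)\le2$. Equation (7) gives the two bounds. ∎

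The same recursion applies to ordinary product formulas, where negative times are available and Lemma 3 is not needed. For any $k$ matrices, it gives a formula of order $p-1$ for $e^{t(A_1+\dots+A_k)}$ with $k\,(p/\delta)^{O(\log p)}$ exponentials. The absolute values of the coefficients of each $A_i$ add up to at most $1+\delta$. Thus the negative times required by Refs. [8,9] can be made negligible at a cost that is only quasipolynomial in the order.

## IV. Reshaping the Evolution of the Chain

### A. Optimal speed for removing frustration

Take the chain (1) with $J,\alpha\ne0$ and $L\ge3$, and the target

$$
H_w=H_{\rm NN}+\kappa\,\alpha H_{\rm NNN},\qquad0\le\kappa\le1 .
$$

The case $\kappa=0$ is the integrable chain, for which Refs. [1,2] reach $s=1/2$.

**Theorem 2.**

*(a) With Pauli frames, the best speed is $1/(2-\kappa)$ for every $\Delta$. At $\Delta=1$, Clifford frames do no better.*

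*(b) At $\Delta=1$, $s_*=(2+\kappa)/3$.*

*(c) For $0\le\Delta\le1$, $s_*\le(\kappa+\sqrt{\kappa^2+8})/4$, with equality at $\Delta=0$.*

*(d) For $\kappa=0$ and $0\le\Delta\le1$, $s_*>0.59$. At $\Delta=1/2$, $s_*\ge(1+\sqrt2)/4$.*

*The schedules that attain these speeds have a number of intervals independent of $L$, and they cancel arbitrary fields $\epsilon_n$.*

The optimal frames are helices, which need only global rotations and field gradients. Gradients and related patterns were used to filter couplings by distance in Refs. [17–19]. For XY couplings, the helix and the upper bound in (c) are instances of the phase frames and the positivity constraint of Ref. [7]. The Pauli bound in (a) is a triangle inequality of the cut polytope. The Heisenberg value (b) requires rotations about several axes, and lies beyond the reach of any program over Pauli or Clifford frames.

*Proof.* A frame acts as $\mathbf S_n\mapsto R_n\mathbf S_n$, with $R_n\in SO(3)$. Write $\langle\cdot\rangle$ for the average over a schedule with weights $c_j$. Equation (3) requires that the fields cancel and that

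$$
\langle R_n^TDR_{n+1}\rangle=sD,\qquad\langle R_n^TDR_{n+2}\rangle=\kappa sD .\tag{8}
$$

For the upper bounds we use only sites 1, 2 and 3.

For the constructions we symmetrize. This means replacing $R_n$ by $R_nG$ on all sites and averaging $G$ over a finite group. We use two groups, both of which cancel the fields:

- The 12 rotations of the tetrahedron turn a coupling matrix $M$ into $({\rm tr}M/3)\mathbb 1$.
- The 8 rotations generated by $R_z(\pi/2)$ and $R_x(\pi)$ turn $M$ into ${\rm diag}(a,a,b)$, with $a=(M_{xx}+M_{yy})/2$ and $b=M_{zz}$.

*(a)* In a Pauli frame each $R_n$ is diagonal, with $xx$ entry $x_n=\pm1$. Averaging $x_1x_2+x_2x_3-x_1x_3\le1$ gives $(2-\kappa)s\le1$.

To attain the bound, run the eight-pulse sequence of Ref. [1], whose average is $H_{\rm NN}/2$, for a fraction $f$ of the time. Evolve freely for the rest, and cancel the fields with global $\pi$ pulses. The NN and NNN couplings are multiplied by $1-f/2$ and $1-f$. The choice $f=2(1-\kappa)/(2-\kappa)$ gives $s=1/(2-\kappa)$.

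For Clifford frames at $\Delta=1$, put $A=R_1^TR_2$ and $B=R_2^TR_3$. These are rotations of the cube, whose traces lie in $\{-1,0,1\}$ except for the identity. It follows that ${\rm tr}A+{\rm tr}B-{\rm tr}AB\le3$, with equality if $A$ or $B$ is the identity. Averaging gives $(2-\kappa)s\le1$ again.

*(b)* Represent $R_n$ by a unit quaternion $q_n\in\mathbb R^4$, so that ${\rm tr}R_n^TR_{n'}=4(q_n\cdot q_{n'})^2-1$. Let $c=|q_1\cdot q_3|$. The largest eigenvalue of $q_1q_1^T+q_3q_3^T$ is $1+c$, and hence

$$
(q_1\cdot q_2)^2+(q_3\cdot q_2)^2\le1+c .
$$

Taking traces in Eq. (8), we find

$$
6s\le2+4\langle c\rangle,\qquad3\kappa s=4\langle c^2\rangle-1 .
$$

Since $\langle c\rangle^2\le\langle c^2\rangle$, any $s\ge1/3$ obeys $(3s-1)^2\le1+3\kappa s$. This is $s\le(2+\kappa)/3$.

Conversely, take the helix $R_n=R_z(n\theta)$ and symmetrize over the tetrahedral group. The coupling at distance $k$ is multiplied by $(1+2\cos k\theta)/3$. For $\cos\theta=(1+\kappa)/2$, this equals $(2+\kappa)/3$ at $k=1$ and $\kappa(2+\kappa)/3$ at $k=2$, as required.

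*(c)* Let $P={\rm diag}(1,1,0)$ and $V_n=D^{1/2}R_nP$, with the inner product $(V,V')=\frac12\langle{\rm tr}\,V^TV'\rangle$. Then $(V_n,V_n)\le1$, while Eq. (8) gives $(V_1,V_2)=(V_2,V_3)=s$ and $(V_1,V_3)=\kappa s$. The Cauchy–Schwarz inequality for $V_1+V_3$ and $V_2$ yields

$$
4s^2\le2+2\kappa s ,
$$

which is the stated bound. At $\Delta=0$, the helix symmetrized over the eight-element group multiplies the coupling at distance $k$ by $\cos k\theta$. It attains the bound when $\cos\theta=s$.

*(d)* By (c), we may assume $\Delta>0$. Symmetrize over the eight-element group, and let $(a_k,b_k)$ describe the coupling at distance $k$. We need $a_2=b_2=0$, $a_1=s$ and $b_1=s\Delta$. Table II lists the building blocks.

**Table II.** Symmetrized couplings of three families of frames.

| Frames $R_n$ | $(a_1,b_1)$ | $(a_2,b_2)$ |
|---|---|---|
| Helix: $R_z(n\theta)$ | $(\cos\theta,\ \Delta)$ | $(\cos2\theta,\ \Delta)$ |
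| Tilted helix: $R_z(n\pi/3)R_y(\pi/2)$ | $(\frac14+\frac\Delta2,\ \frac12)$ | $(-\frac14+\frac\Delta2,\ -\frac12)$ |
| Stripes: $R_x(\pi)^{\lfloor(n+j)/2\rfloor}$, averaged over $j=0,1$ | $(\frac12,\ 0)$ | $(0,\ -\Delta)$ |

The first mixture gives weight $1/(1+2\Delta)$ to the helix with $\cos2\theta=\Delta(\frac12-\Delta)$ and $0<\theta<\pi/2$. The remaining weight goes to the tilted helix. It has $a_2=b_2=0$ and

$$
a_1=\sigma:=\frac{\cos\theta}{1+2\Delta}+\frac\Delta2,\qquad\frac{b_1}\Delta=\frac2{1+2\Delta}\ge\frac23 .
$$

The second mixture gives equal weights to the stripes and to the helix with $\theta=\pi/4$. It has $a_2=b_2=0$, $a_1=(1+\sqrt2)/4$ and $b_1/\Delta=1/2$.

To bound $\sigma$, put $y=1+2\Delta$. For $\Delta\le1/2$ we have $\cos\theta\ge1/\sqrt2$, so

$$
\sigma\ge\frac1{\sqrt2\,y}+\frac{y-1}4\ge2^{-1/4}-\frac14>0.59 .
$$

For $1/2\le\Delta\le1$, the function $\cos\theta=[(1+\Delta/2-\Delta^2)/2]^{1/2}$ is concave. Comparing endpoints gives $\cos\theta\ge1.1-0.2y$, so

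$$
\sigma\ge\frac{1.1}y+\frac y4-0.45\ge\sqrt{1.1}-0.45>0.59 .
$$

Let $s=\min\{\sigma,(1+\sqrt2)/4\}$, which lies between $1/2$ and $2/3$. Some combination of the two mixtures has $b_1=s\Delta$ and $a_1\ge s$. Multiplying the frames of the even sites on the right by $R_z(\pi)$ reverses $a_1$ and leaves $b_1$, $a_2$ and $b_2$ unchanged. Doing so for a suitable fraction of the time lowers $a_1$ to $s$. Finally, $\sigma=(1+\sqrt2)/4$ at $\Delta=1/2$. ∎

### B. Integrable and gapped dynamics to arbitrary accuracy

We now insert these schedules in Theorem 1(a), with $\delta=1/\ell$. The frustrated and disordered Heisenberg chain reproduces $e^{-iTH_{\rm NN}}$ within $\varepsilon$ in a run time of at most

$$
\tfrac32\,(1+1/\ell)\,T ,
$$

using $gT\,2^{O(\sqrt\ell)}$ pulses. The constant $3/2$ is optimal. For the XY chain it is replaced by $\sqrt2$, which is also optimal. Both run times are asymptotically shorter than the time $2T$ that the sequence of Ref. [1] needs for lowest-order accuracy alone.

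The construction uses only the graph, the initial schedule and the bound $g$. The values of the $\epsilon_n$ therefore need not be known.

Theorem 1 applies equally to the sequences of Ref. [1] that lead from gapless to gapped phases. Consider the one that raises $\alpha$ to $\kappa\alpha$, with $\kappa>1$, at $\Delta=1$. Its speed $1/\kappa$ is optimal, since the trace of the second relation in Eq. (8) gives $\kappa s\le1$. The dynamics of the dimerized chain is thus also obtained to any accuracy in asymptotically optimal time.

## V. Conclusion

We showed that the speed of a lowest-order pulse sequence can be kept while its error is made arbitrarily small, at a pulse rate that grows more slowly than any power of $LT/\varepsilon$. Each doubling of the order requires backward evolution only inside short loops, so even a costly reversal adds little time. We also determined the optimal speeds for removing frustration from Heisenberg and XY chains, and found that helical frames outperform all Pauli sequences.

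The high-order construction is asymptotic. Its constants are large, and it assumes instantaneous pulses, site addressing and exact timing. Optimality refers to sequences that are correct to first order in the cycle time, and we make no claim about protocols that match the target only at long times. We have not determined $s_*$ for $0<\Delta<1$, nor shown that our pulse counts are minimal. In particular, it remains open whether the polylogarithmic count of Ref. [12] is compatible with a run time within $1+o(1)$ of the optimum.

## Appendix: Error Metric

We measure errors in operator norm, so the results hold for every initial state. The following estimate is a commutator bound in the manner of Ref. [20]. What matters here is that it does not depend on the number of intervals.

**Lemma 4.** *Let $\bar H$ be as in Eq. (3), and let $F(t)=e^{-it\bar H}+O(t^p)$ be a schedule with $|F|\le2$ and $p\ge2$. For all $\tau>0$,*

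$$
\|F(\tau)-e^{-i\tau\bar H}\|\le\frac{L\,(6g\tau)^p}{2p}.
$$

*Proof.* Write $V(\tau)=e^{i\tau\bar H}F(\tau)$ as $V_\Lambda$, where

$$
V_u={\cal T}\exp\Big[-i\tau\int_0^uh(u')\,du'\Big],\qquad\Lambda=|F|+1\le3 .
$$

The piecewise constant function $h$ takes the values $H_j$ and $-\bar H$. Each of these is a sum of one-spin and two-spin terms with total norm at most $g$ per site. Differentiation gives

$$
V^\dagger\partial_\tau V=-i\Theta(\tau),\qquad\Theta(\tau)=\int_0^\Lambda V_u^\dagger h(u)V_u\,du .
$$

Since $V=1+O(\tau^p)$, we have $\Theta=O(\tau^{p-1})$.

Apply $p-1$ times the identity

$$
V_u^\dagger OV_u=O+i\tau\int_0^uV_{u'}^\dagger[h(u'),O]V_{u'}\,du' .
$$

This expresses $\Theta$ as a polynomial in $\tau$ of degree at most $p-2$, plus a remainder. The remainder has norm at most $\tau^{p-1}\Lambda^p/p!$ times the largest norm of a nested commutator of $p$ values of $h$. Both $\Theta$ and the remainder are $O(\tau^{p-1})$, so the polynomial vanishes.

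A nonzero nested commutator of $j$ local terms acts on at most $j+1$ sites. Commuting it with one more $h$ multiplies the sum of the norms of the terms by at most $2g(j+1)$. Starting from a sum of at most $Lg$, a nested commutator of $p$ values of $h$ has norm at most $Lg\,(2g)^{p-1}p!$. Therefore

$$
\|\Theta(\tau)\|\le Lg\Lambda\,(2g\Lambda\tau)^{p-1}.
$$

Integrating over $\tau$ gives $\|V(\tau)-1\|\le L(2g\Lambda\tau)^p/(2p)$, and $\Lambda\le3$ completes the proof. ∎
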